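\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Newt}{\mathrm{Newt}}
\numberwithin{equation}{section}

\begin{document}

\title{Stability thresholds of Fano orbifolds have no gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $n\ge 2$, the closure of the set of pairs $(\alpha(X),\delta(X))$, where $X$ is a Fano variety with $\delta(X)\le 1$. It is the whole triangle cut out by the known inequalities $\frac{n+1}{n}\alpha\le\delta\le(n+1)\alpha$, and Fano varieties with quotient singularities already fill it.

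We also show that a number less than $1$ is the $\alpha$-invariant of an $n$-dimensional K-stable Fano variety if and only if it is rational and larger than $\frac1{n+1}$. In each dimension, $\alpha$-invariants accumulate to $1$ from below, and $\delta$-invariants accumulate to $1$ from both sides.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\bC$. The K-stability of a Fano variety is measured by Tian's $\alpha$-invariant \cite{Tian} and by the $\delta$-invariant of Fujita--Odaka \cite{FO} and Blum--Jonsson \cite{BJ}. We study which values these invariants take when only the dimension is fixed.

\subsection{The range of the two thresholds}
Every $n$-dimensional Fano variety satisfies
\begin{equation}\label{e-known}
\tfrac{n+1}{n}\,\alpha(X)\le\delta(X)\le(n+1)\,\alpha(X)
\end{equation}
(see \cite{FO,BJ,Fuj-plt}). The first inequality contains Tian's criterion \cite{Tian,OS}, and the second gives the bound $\alpha\ge\frac1{n+1}$ for K-semistable Fano varieties. Our first theorem says that no further closed condition relates the two invariants in the range $\delta\le1$. By a \emph{Fano orbifold} we mean a Fano variety with only quotient singularities, without any boundary divisor.

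\begin{thm}\label{t-range}
Let $n\ge2$ and $\epsilon>0$. Let $a\in(0,\frac n{n+1})$ be rational, and let $d$ be a real number with
$$\tfrac{n+1}{n}\,a\le d\le\min\{1,(n+1)a\}.$$
Then there is an $n$-dimensional K-unstable Fano orbifold $X$ with $\alpha(X)=a$ and $|\delta(X)-d|<\epsilon$.

In particular, the closure of
$$\{(\alpha(X),\delta(X))\mid X \text{ is Fano},\ \dim X=n,\ \delta(X)\le1\}$$
is the triangle with vertices $(0,0)$, $(\frac1{n+1},1)$ and $(\frac n{n+1},1)$.
\end{thm}

The closest earlier results concern the first coordinate. Liu--Zhuang \cite{LZ} constructed, for large $n$, singular Fano varieties with $\alpha=\frac n{n+1}$ which are not K-polystable, as well as K-unstable ones with $\alpha=\frac{n-1}n$. Further K-unstable examples are given in \cite{Large}. By \cite[Theorem 1.2]{Spec}, for $n\ge3$ the $\alpha$-invariants of K-unstable Fano varieties form the set $\bQ\cap(0,\frac n{n+1})$. Theorem \ref{t-range} controls $\delta$ at the same time, and it needs only quotient singularities. Since a K-unstable Fano variety has no K\"ahler--Einstein metric \cite{Ber}, it also shows that the constant $\frac n{n+1}$ in the Demailly--Koll\'ar criterion for orbifolds \cite{DK} is optimal in every dimension $n\ge 2$.

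\subsection{K-stable Fano varieties}
Our second theorem treats the other side of the line $\delta=1$.

\begin{thm}\label{t-stable}
For every $n\ge2$,
$$\{\alpha(X)\mid X\text{ is a K-stable Fano variety},\ \dim X=n\}\cap(0,1)=\bQ\cap\left(\tfrac1{n+1},1\right).$$
More precisely, for any rational $a\in(\frac1{n+1},1)$ and any $\epsilon>0$, there is an $n$-dimensional K-stable Fano orbifold $X$ with
$$\alpha(X)=a\qquad\text{and}\qquad 1<\delta(X)<\max\left\{1,\tfrac{n+1}{n}a\right\}+\epsilon.$$
\end{thm}

Fano varieties of fixed dimension whose volume and $\alpha$-invariant are bounded from below form a bounded family \cite{Jiang}. Moreover, $\min\{1,\alpha\}$ and $\min\{\frac{n+1}n,\delta\}$ are constructible in families \cite{BLX,LXZ}. So once the volume is bounded from below, $\alpha$ has a gap below $1$, and $\delta$ has a gap on each side of $1$. It is natural to ask whether these gaps depend only on the dimension, as the index of complements does \cite{Bir1}. The two theorems show that they do not.

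\begin{cor}\label{c-gap}
In each dimension $n\ge2$, the $\alpha$-invariants of Fano orbifolds accumulate to $1$ from below, and their $\delta$-invariants accumulate to $1$ both from below and from above.
\end{cor}

The proofs have two ingredients. The first is a reduction to the log canonical places of a complement, a technique developed in general in \cite{BLX,Xu}. We compactify an affine log Calabi--Yau variety by divisors corresponding to very long lattice vectors, and divide by an involution. Anticanonical divisors then have very small Newton polytopes, and all thresholds below $1$ are computed by two explicit log canonical places of the boundary (Proposition \ref{p-key}).

The second is an approximation argument. After rescaling, long primitive vectors approximate real vectors. This turns the problem into a computation of barycenters of truncated pyramids.

\begin{rem}
We prescribe $\alpha$ exactly, but $\delta$ only up to an arbitrarily small error. We do not determine the full range of $(\alpha,\delta)$ in the region $\delta>1$, and we make no claim about smooth Fano varieties.
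\end{rem}

\section{Preliminaries}

\noindent{\bf Notation and Conventions:} We follow \cite{KM} for singularities of pairs and \cite{CLS} for toric varieties. A \emph{Fano variety} is a projective klt variety with ample anticanonical divisor. A \emph{divisorial valuation} is a positive multiple of $\ord_E$ for a prime divisor $E$ over the variety, and $A_X$ denotes the log discrepancy.

\subsection{Thresholds}
Let $X$ be an $n$-dimensional Fano variety and $v$ a divisorial valuation. Let $T(v)$ be the supremum of $v(\Gamma)$ over all effective $\Gamma\sim_\bQ-K_X$. An \emph{$m$-basis type divisor} is a divisor $\frac1{mN}\sum_{j=1}^N\{s_j=0\}$, where $s_1,\dots,s_N$ is a basis of $H^0(X,-mK_X)$. The maximum $S_m(v)$ of $v$ on such divisors is attained by any basis compatible with the filtration defined by $v$. It converges to a number $S(v)$ as $m\to\infty$ through sufficiently divisible integers. We use the following results.

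\begin{thm}\label{t-known}
Let $v$ run through the divisorial valuations over $X$.
\begin{enumerate}
\item \textup{(\cite{BJ,Fuj-plt})} We have $\alpha(X)=\inf_v A_X(v)/T(v)$ and $\delta(X)=\inf_v A_X(v)/S(v)$. Moreover, $\frac1{n+1}T(v)\le S(v)\le\frac n{n+1}T(v)$.
\item \textup{(\cite{Fuj-val,Li,BJ,LXZ})} $X$ is K-semistable if and only if $\delta(X)\ge1$, and K-stable if and only if $\delta(X)>1$. If $A_X(v)>S(v)$ for all $v$, then $X$ is K-stable.
\item \textup{(\cite{Bir2})} If $\alpha(X)\le1$, then $\alpha(X)$ is the log canonical threshold of an effective $\bQ$-divisor $\Gamma\sim_\bQ-K_X$. In particular, it is rational.
\end{enumerate}
\end{thm}

\subsection{Valuations on a torus}
Let $\bT=(\bC^*)^n$, with coordinates $x_1,\dots,x_n$, and let $\Omega=\bigwedge_j dx_j/x_j$. For a prime divisor $E$ on a birational model of $\bT$, we put $A_\Omega(\ord_E)=1+\ord_E(\Omega)$, and we extend this to divisorial valuations by homogeneity. This is the log discrepancy with respect to any complete toric pair. So $A_\Omega(v)\ge0$, with equality exactly when $v$ is monomial.

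We identify a vector $\nu\in\bR^n$ with the monomial valuation
$$\nu(g)=\min_{b\in\Newt(g)}\langle\nu,b\rangle,$$
where $\Newt(g)$ is the Newton polytope of the Laurent polynomial $g$. We say that $g$ has \emph{width at most $d$} if its exponents in each variable lie in an interval of length $d$. The first half of the next proof is the usual argument for log canonical thresholds on products (cf.\ \cite{CS}).

\begin{lem}\label{l-width}
Let $g\ne0$ be a Laurent polynomial of width at most $d$, where $d>0$, with $0\in\Newt(g)$. Then $v(g)\le d\cdot A_\Omega(v)$ for every divisorial valuation $v$.
\end{lem}
\begin{proof}
We first show that $(\bT,\frac1d\dv(f))$ is lc for every $f\ne0$ of width at most $d$. We use induction on $n$, the case $n=0$ being trivial. Given $c\in\bC^*$, write $f=(x_n-c)^ef_1$, where $f_1$ does not vanish identically on $\{x_n=c\}$. Then $e\le d$, and the restriction of $f_1$ has width at most $d$. By induction and inversion of adjunction, $(\bT,\{x_n=c\}+\frac1d\dv(f_1))$ is lc near $\{x_n=c\}$. This gives the assertion.

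Now let $v=\ord_E$. Adjoin a variable $s$ and set $\tilde v(\sum f_js^j)=\min_j(v(f_j)+j)$; this is the valuation obtained by blowing up $E\times\{0\}$. Put $x_j'=x_js^{-v(x_j)}$ and $W=\mathrm{Spec}\,\bC[x_1'^{\pm1},\dots,x_n'^{\pm1},s]$. Then $\tilde v$ has a center on $W$, contained in $\{s=0\}$. Since
$$\Omega\wedge\frac{ds}s=\bigwedge_j\frac{dx'_j}{x'_j}\wedge\frac{ds}s,$$
the log discrepancy of $\tilde v$ with respect to $(W,\{s=0\})$ is $A_\Omega(v)$.

Write $g=s^\mu g'$, where $\mu=\min_{b\in\Newt(g)}\sum_j b_jv(x_j)\le0$. The function $g'$ is regular on $W$, and $g'|_{s=0}$ is nonzero of width at most $d$. By the first paragraph and inversion of adjunction, $(W,\{s=0\}+\frac1d\dv(g'))$ is lc near $\{s=0\}$. Hence $v(g)=\mu+\tilde v(g')\le d\cdot A_\Omega(v)$.
\end{proof}

\section{Fano orbifolds from polytopes}

From now on $n\ge2$, and the coordinates of $\bT$ are $u$, $t$ and $w=(w_1,\dots,w_{n-2})$. We write monomial valuations as $\nu=(\sigma,\tau,\rho)\in\bR\times\bR\times\bR^{n-2}$, and put $\xi_\pm=(\pm1,0,0)$. The involution
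$$\iota(u,t,w)=(-u,t^{-1},w^{-1})$$
preserves $\Omega$ up to sign, and it sends $\nu$ to $\iota\nu=(\sigma,-\tau,-\rho)$.

\subsection{Two affine varieties}
We use two hypersurfaces $U$, each in an affine toric variety $Y_0$ of dimension $n+1$. Their surface factors are standard affine log Calabi--Yau surfaces, of the kind studied in \cite{GHK}.

\medskip
\noindent\emph{Type I.} Let $Y_0=\bC^2\times(\bC^*)^{n-1}$, with coordinates $y_+,y_-,u,w$, and let
$$U=\{y_+y_-=1-u^2\}.$$
We identify $\bC(U)$ with $\bC(\bT)$ by $y_+=t(1+u)$ and $y_-=t^{-1}(1-u)$. We put $\zeta=u^{-1}$. The regular monomials on $Y_0$ are $y_+^{i_+}y_-^{i_-}u^kw^c$, with $i_\pm\ge0$.

\medskip
\noindent\emph{Type II.} Let $Y_0=(\bC^2/\pm1)\times\bC\times(\bC^*)^{n-2}$, with coordinates $x_+,x_-,z,w$, and let
$$U=\{x_+x_-z=1+x_+^2-x_-^2\}.$$
We identify $\bC(U)$ with $\bC(\bT)$ by $u=x_+x_-$ and $t=x_+/x_-$. We put $\zeta=z=u^{-1}+t-t^{-1}$. The regular monomials on $Y_0$ are $x_+^{i_+}x_-^{i_-}z^kw^c$, with $i_\pm,k\ge0$ and $i_++i_-$ even.

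\medskip
In both types $U$ is smooth and $\mathcal O(U)\subset\mathcal O(\bT)$. Up to a constant, $\Omega$ is the Poincar\'e residue form, so it is regular and nowhere zero on $U$. The involution $\iota$ extends to $Y_0$. In type I it exchanges $y_+$ and $y_-$. In type II it sends $(x_+,x_-,z)$ to $(\sqrt{-1}x_-,\sqrt{-1}x_+,-z)$. It has no fixed point on $U$: such a point has $u=0$, which is impossible in type I and forces $x_+=x_-=0$ in type II.

Put $h(\nu)=-\nu(\zeta)$. Thus $h(\nu)=\sigma$ in type I and $h(\nu)=\max\{\sigma,|\tau|\}$ in type II. The value of $\nu$ on the monomial with exponent $b=(i_+,i_-,k,c)$ is the linear form
$$
\hat\nu(b)=\begin{cases}
\min\{0,\sigma\}(i_++i_-)+\tau(i_+-i_-)+\sigma k+\rho\cdot c&\text{in type I},\\[2pt]
\frac\sigma2(i_++i_-)+\frac\tau2(i_+-i_-)-h(\nu)k+\rho\cdot c&\text{in type II}.
\end{cases}
$$
We call $i_+,i_-$ in type I, and $i_+,i_-,k$ in type II, the \emph{coordinate forms}.

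\begin{lem}\label{l-novanish}
In type II, $\xi_-(g)\le0$ for every nonzero $g\in\mathcal O(U)$.
\end{lem}
\begin{proof}
Suppose that only negative powers of $u$ occur in $g$. Fix general values of $z$ and $w$, and parametrize the resulting curve by $t\in\mathbb P^1$, so that $u=t/(1+zt-t^2)$. The ring $\mathcal O(U)$ is generated by $ut$, $u$, $u/t$, $z$ and the $w_l^{\pm1}$. So $g$ is regular on $\mathbb P^1$ away from the two roots of $1+zt-t^2$. At these roots $u$ has a pole and $t$ is a unit, so $g$ vanishes there. Hence $g$ is zero on the curve. These curves cover a dense subset of $U$, so $g=0$.
\end{proof}

\subsection{Compactification}
For a finite set $\Sigma\subset\bR^n\setminus\{0\}$, let $\Pi(\Sigma)\subset\bR^{n+1}$ be the polyhedron on which all coordinate forms are nonnegative and $\hat\nu\ge-1$ for all $\nu\in\Sigma$. A coordinate form, or a vector $\nu\in\Sigma$ and its form $\hat\nu$, is \emph{active} at $b\in\Pi(\Sigma)$ if the corresponding inequality is an equality at $b$. In type II, we call $\nu$ \emph{outer} if $|\tau|>\sigma$.

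\begin{defn}\label{d-adm}
The set $\Sigma$ is \emph{admissible} if it is $\iota$-invariant, its convex hull contains $0$ in its interior, $\Pi(\Sigma)$ is bounded, and the following holds at every point of $\Pi(\Sigma)$.
\begin{itemize}
\item[(A)] In type I: if $i_+=i_-=0$, then a vector with $\sigma>0$ and a vector with $\sigma<0$ are not both active.
\item[(B)] In type II: suppose that $i_+=0$ and some outer vector is active. Then $i_->0$, and every active outer vector has $\tau>0$. If moreover $k=0$, then every active vector has $\tau>0$ and $\tau\ge\sigma$.
\end{itemize}
By $\iota$-invariance, (B) also holds with $i_+$ and $i_-$ exchanged and $\tau$ replaced by $-\tau$. For admissible $\Sigma$, we put
$$p=\max_{\nu\in\Sigma}h(\nu),\qquad p'=\max_{\nu\in\Sigma}(-\sigma),\qquad a(\Sigma)=\frac{p'}{p+p'}.$$
We say that $\Sigma$ is
\begin{itemize}
\item \emph{integral} if it consists of primitive vectors of $\bZ^n$, none of which is fixed by $\iota$;
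\item \emph{simple} if the active forms are linearly independent at every point of $\Pi(\Sigma)$;
\item \emph{long} if the polytope $P=\{b\in\bR^n\mid\langle\nu,b\rangle\ge-1\text{ for all }\nu\in\Sigma\}$ is contained in $[-\frac{a(\Sigma)}4,\frac{a(\Sigma)}4]^n$.
\end{itemize}
\end{defn}

Let $\Sigma$ be admissible and integral, and let $Y$ be the projective toric variety of $\Pi=\Pi(\Sigma)$. Each $\nu\in\Sigma$ which defines a facet gives a toric divisor $D_\nu$, whose primitive ray generator is $\hat\nu$. The divisor $\sum D_\nu$ is $\bQ$-Cartier and ample, and its complement is $Y_0$. Let $V\subset Y$ be the closure of $U$, and put
$$B=\Big(\sum D_\nu\Big)\Big|_V,\qquad X_\Sigma=V/\iota.$$

\begin{prop}\label{p-fano}
The variety $V$ is Fano, $\dv(\Omega)=-B$, and $\iota$ acts freely in codimension one. So $X_\Sigma$ is a Fano variety. It is an orbifold if $n=2$ or if $\Sigma$ is simple.
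\end{prop}
\begin{proof}
Write $Y$ as the good quotient of an open set $\widehat Y$ in the spectrum of its Cox ring. The Cox variables are $y_\pm$ (resp.\ $x_\pm,z$) and one variable $s_\nu$ for each $D_\nu$. If some variables vanish at a point of $\widehat Y$, then the corresponding facets of $\Pi$ have a common point. The variety $V$ is the quotient of $\{F=0\}\subset\widehat Y$, where in type I
$$F=y_+y_--M_0+M_1,\qquad M_0=\prod s_\nu^{2\max\{0,-\sigma\}},\quad M_1=\prod s_\nu^{2\max\{0,\sigma\}},$$
and in type II
$$F=x_+x_-z-M_0-x_+^2M_++x_-^2M_-,\qquad M_0=\prod s_\nu^{h(\nu)-\sigma},\quad M_\pm=\prod s_\nu^{h(\nu)\pm\tau}.$$

We first check that $\{F=0\}$ is smooth. In type I, a singular point has $y_+=y_-=0$ and $M_0=M_1$. By (A), this common value is nonzero. As $M_1/M_0$ is a nonconstant Laurent monomial, $dF\ne0$ at this point, a contradiction.

In type II, a singular point has $x_+x_-=0$, and by symmetry we may assume $x_+=0$. The derivatives in $x_+$ and $x_-$ give $x_-z=0$ and $x_-M_-=0$. Then $F=0$ gives $M_0=0$, so $s_\nu=0$ for an outer $\nu$. By (B), $x_-\ne0$. Hence $z=0$ and $M_-=0$. This contradicts the last part of (B), since $s_\nu$ does not occur in $M_-$ when $\tau>0$ and $\tau\ge\sigma$.

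Therefore $V$ is normal. If $\Sigma$ is simple, then $Y$ is simplicial, the stabilizers on $\widehat Y$ are finite, and $V$ has quotient singularities.

Next we find the divisors in $V\setminus U$. We claim that $V$ contains no toric stratum of $Y$ of codimension two lying in some $D_\nu$. Such a stratum is given by $s_\nu=s=0$ for a second variable $s$, and it suffices to find a monomial of $F$ involving neither variable.
\begin{itemize}
\item If $s=s_{\nu'}$, take the first monomial.
\item If $s$ is $y_\pm$ or $z$, one of the remaining monomials does not involve $s_\nu$.
\item If $s=x_+$, take $M_0$ when $\nu$ is not outer. When $\nu$ is outer, $\tau>0$ by (B), and we take $x_-^2M_-$. The case $s=x_-$ is symmetric.
\end{itemize}

So each prime divisor in $V\setminus U$ meets the open orbit $O_\nu$ of some $D_\nu$. The intersection $V\cap O_\nu$ is cut out by the $\hat\nu$-initial form of the equation of $U$. This form can be solved for $y_-$ (resp.\ $z$), so $V\cap O_\nu$ is irreducible. The valuation $\nu$ agrees with $\hat\nu$ on monomials, so its center lies in $V\cap O_\nu$. This center has dimension $n-1$, because the $\nu$-initial forms of the monomials $u,y_+,w$ (resp.\ $u,t,w$) are algebraically independent. Thus the prime divisors in $V\setminus U$ are exactly the monomial valuations $\nu$ which define facets, and each has coefficient one in $B$.

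The form $\Omega$ has a simple pole along each of them. Hence $\dv(\Omega)=-B$, the divisor $-K_V$ is ample, and
\begin{equation}\label{e-A}
A_V(v)=A_\Omega(v)+v(B).
\end{equation}
If $v(B)=0$, then $v$ is centered on the smooth variety $U$, so $A_V(v)>0$. Otherwise $A_V(v)>0$ by \eqref{e-A}. So $V$ is klt.

The involution is free on $U$ and preserves no component of $B$, so it is free in codimension one. Hence $X_\Sigma$ is Fano, and it has quotient singularities if $V$ does. Finally, all klt surface singularities are quotient singularities.
\end{proof}

\subsection{Computation of the thresholds}
Define a linear map $\lambda\colon\bR^{n+1}\to\bR^n$ by
$$\lambda(b)=(k,\ i_+-i_-,\ c)\qquad\text{resp.}\qquad\lambda(b)=\Big(\frac{i_++i_-}2-k,\ \frac{i_+-i_-}2,\ c\Big).$$
It sends the exponent of a regular monomial to the exponent of its term of lowest order in $u$. For an admissible $\Sigma$, let $\Delta=\lambda(\Pi(\Sigma))$, with coordinates $(\beta,\gamma,c)$. We put
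$$\kappa_+(\Sigma)=\frac p{\mathrm{vol}(\Delta)}\int_\Delta\beta,\qquad\text{and, in type I,}\qquad\kappa_-(\Sigma)=-\frac p{\mathrm{vol}(\Delta)}\int_\Delta(\beta+|\gamma|).$$
These numbers do not change when $\Sigma$ is rescaled. In type I, $\kappa_++\kappa_-<0$.

In the rest of this section, $\Sigma$ is admissible and integral, and $X=X_\Sigma$. Every divisorial valuation over $X$ is the restriction of one over $V$, and we use the same letter for both. Their log discrepancies agree by Proposition \ref{p-fano}, and we denote them by $A(v)$. The functions $S$ and $T$ always refer to $X$.

\begin{lem}\label{l-xi}
We have
$$A(\xi_+)=\frac1p,\qquad T(\xi_+)=\frac1p+\frac1{p'},\qquad S(\xi_+)=A(\xi_+)+\frac{\kappa_+}p.$$
In type I, $A(\xi_-)=1/p'$, $T(\xi_-)=T(\xi_+)$ and $S(\xi_-)=A(\xi_-)+\kappa_-/p$. In type II, $S(\xi_-)<T(\xi_-)\le A(\xi_-)$.
\end{lem}
\begin{proof}
Let $m$ be sufficiently divisible. By Serre vanishing on $Y$, the space $H^0(V,mB)$ is spanned by the monomials with exponent in $m\Pi$.

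Let $b_0$ be the exponent of the left hand side of the equation of $U$. It generates the kernel of $\lambda$. For every $\nu$, the number $\hat\nu(b_0)$ is the minimum of $\hat\nu$ on the monomials of the right hand side; in particular, $\hat\nu(b_0)\le0$. So we can use the equation to remove all factors $y_+y_-$ (resp.\ $x_+x_-z$) without leaving $m\Pi$.

For each $e\in\bZ^n$ there is exactly one regular monomial $\theta_e$ without such a factor whose exponent lies in $\lambda^{-1}(e)$. As $\hat\nu(b_0)\le0$, this exponent belongs to $m\Pi$ if and only if $e\in m\Delta$. Thus the $\theta_e$, for $e\in m\Delta\cap\bZ^n$, span $H^0(V,mB)$. Their lowest terms in $u$ are distinct monomials. So they form a basis compatible with $\xi_+$, and $\xi_+(\theta_e)=\beta$. In type I,
$$\theta_e=u^\beta t^\gamma(1\pm u)^{|\gamma|}w^c.$$
The highest terms in $u$ are then distinct too, so the basis is also compatible with $\xi_-$, and $\xi_-(\theta_e)=-\beta-|\gamma|$.

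Add the inequalities defining $\Pi$ for $\nu$ and $\iota\nu$. If $h(\nu)=p$, this gives $\beta\ge-1/p$ on $\Delta$. If $\sigma=-p'$, it gives $\beta\le1/p'$, and in type I even $\beta+|\gamma|\le1/p'$. These bounds are attained by the sections $\zeta^{m/p}$ and $u^{m/p'}$, which are $\iota$-invariant. Now $mB$ is base point free, $A(\xi_\pm)=\xi_\pm(B)$ by \eqref{e-A}, and $H^0(X,-mK_X)$ is the invariant part of $H^0(V,mB)$. This gives the values of $A$ and $T$.

We have $\iota^*\theta_{(\beta,\gamma,c)}=\pm\theta_{(\beta,-\gamma,-c)}$. So the nonzero sums $\theta_e+\iota^*\theta_e$, one for each orbit, form a compatible basis of the invariant part. Only $O(m)$ indices are fixed, and $n\ge2$. Letting $m\to\infty$ gives the values of $S$. The last assertion follows from Lemma \ref{l-novanish} and Theorem \ref{t-known}(1).
\end{proof}

The following estimate reduces all valuations to $\xi_+$ and $\xi_-$.

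\begin{prop}\label{p-key}
Assume that $\Sigma$ is long. Let $\Gamma\sim_\bQ-K_X$ be effective, and let $v$ be a divisorial valuation. Then
\begin{equation}\label{e-key}
v(\Gamma)\le\max\left\{1,\frac{\xi_+(\Gamma)}{A(\xi_+)},\frac{\xi_-(\Gamma)}{A(\xi_-)}\right\}v(B)+\frac12A_\Omega(v).
\end{equation}
If $v=(\sigma,\tau,\rho)$ is monomial and $\pm\sigma\ge0$, then moreover
\begin{equation}\label{e-mono}
v(\Gamma)-A(v)\le|\sigma|\,\big(\xi_\pm(\Gamma)-A(\xi_\pm)\big).
\end{equation}
\end{prop}
\begin{proof}
Write the pullback of $\Gamma$ to $V$ as $B+\frac1m\dv(g)$, with $m$ sufficiently divisible and $g\in H^0(V,mB)$. Then $\Newt(g)\subset mP$. Since $\iota^*g$ is a constant multiple of $g$, the polytope $\Newt(g)$ is invariant under $(\beta,\gamma,c)\mapsto(\beta,-\gamma,-c)$. By convexity, it contains the points
$$(\xi_+(g),0,0)\qquad\text{and}\qquad(-\xi_-(g),0,0).$$
This gives \eqref{e-mono}. To prove \eqref{e-key}, write $a=a(\Sigma)$. We distinguish three cases.

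If $\xi_+(g)\le0$ and $\xi_-(g)\le0$, then $0\in\Newt(g)$. As $g$ has width at most $m/2$, Lemma \ref{l-width} gives $v(\Gamma)\le v(B)+\frac12A_\Omega(v)$.

Suppose that $j:=\xi_+(g)>0$. By Lemma \ref{l-xi}, $j\le m/p'$. We have $(-1,0,0)\in\Newt(\zeta)\subset pP$. Hence
$$0\in\Newt(g\zeta^j)\subset(m+jp)P\subset\frac maP.$$
So $g\zeta^j$ has width at most $m/2$, and $v(g\zeta^j)\le\frac m2A_\Omega(v)$ by Lemma \ref{l-width}. Since $pB+\dv(\zeta)\ge0$, we have $v(\zeta)\ge-p\,v(B)$. Therefore
$$v(\Gamma)\le\Big(1+\frac{jp}m\Big)v(B)+\frac12A_\Omega(v),$$
and $1+jp/m=\xi_+(\Gamma)/A(\xi_+)$.

Finally, suppose that $j:=\xi_-(g)>0$. By Lemma \ref{l-novanish}, we are in type I. Then $0\in\Newt(gu^j)$, and $gu^j$ has the same width as $g$. As $p'B+\dv(u)\ge0$, the same argument gives the bound with the coefficient $1+jp'/m=\xi_-(\Gamma)/A(\xi_-)$.
\end{proof}

\begin{thm}\label{t-compute}
Let $\Sigma$ be admissible, integral and long. In type I, assume $a(\Sigma)\le\frac12$. Then:
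\begin{enumerate}
\item $\alpha(X_\Sigma)=a(\Sigma)$ and $\delta(X_\Sigma)\le(1+\kappa_+)^{-1}$;
\item if $\kappa_+>0$, then $\delta(X_\Sigma)=(1+\kappa_+)^{-1}$;
\item if $\kappa_+<0$, and in type I also $\kappa_-<0$, then $X_\Sigma$ is K-stable.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Write $a=a(\Sigma)$. By Lemma \ref{l-xi}, $A(\xi_+)/T(\xi_+)=a$ and $A(\xi_-)/T(\xi_-)\ge a$. So \eqref{e-key} and \eqref{e-A} give $T(v)\le A(v)/a$ for all $v$, with equality for $\xi_+$. The bound on $\delta$ holds because $S(\xi_+)/A(\xi_+)=1+\kappa_+$.

Next, apply \eqref{e-key} to $m$-basis type divisors and let $m\to\infty$. We get
\begin{equation}\label{e-S}
S(v)\le\max\left\{1,\frac{S(\xi_+)}{A(\xi_+)},\frac{S(\xi_-)}{A(\xi_-)}\right\}v(B)+\frac12A_\Omega(v).
\end{equation}
In both (2) and (3) we have $S(\xi_-)<A(\xi_-)$ by Lemma \ref{l-xi}. For (2) in type I, this uses $\kappa_++\kappa_-<0$.

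(2) By \eqref{e-S}, $S(v)\le(1+\kappa_+)A(v)$ for all $v$.

(3) By \eqref{e-S}, $A(v)-S(v)\ge\frac12A_\Omega(v)$. This is positive unless $v=(\sigma,\tau,\rho)$ is monomial. If $\pm\sigma>0$, then \eqref{e-mono}, applied to basis type divisors, gives
$$S(v)-A(v)\le|\sigma|\big(S(\xi_\pm)-A(\xi_\pm)\big)<0.$$
If $\sigma=0$, it gives $S(v)<T(v)\le A(v)$. We conclude by Theorem \ref{t-known}(2).
\end{proof}

\section{Approximation}

In this section we pass from real configurations to integral ones, and then prove the main theorems.

\subsection{Primitive vectors}
The \emph{wall} in type I is the hyperplane $\sigma=0$. The \emph{walls} in type II are the two half-hyperplanes $\sigma=\pm\tau>0$.

\begin{prop}\label{p-approx}
Let $p,p'$ be positive integers, and let $\Sigma_0$ be an admissible set containing $(p,0,0)$ and $(-p',0,0)$. Assume that every other $\nu\in\Sigma_0$ satisfies $h(\nu)<p$, $\sigma>-p'$ and $(\tau,\rho)\ne0$, and in type II also $\tau\ne0$. If $n=2$, assume that no vector of $\Sigma_0$ lies on a wall.

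Then there are admissible, integral and long sets $\Sigma$, which are simple if $n\ge3$, such that $a(\Sigma)=a(\Sigma_0)$ and $\kappa_\pm(\Sigma)$ is arbitrarily close to $\kappa_\pm(\Sigma_0)$.
\end{prop}
\begin{proof}
We consider small $\iota$-equivariant perturbations in which every vector on a wall stays on it. We also allow an $\iota$-fixed vector to split into a pair of nearby vectors. Under such perturbations $\Pi$ varies continuously. By compactness, the constraints which are active at a point of the perturbed polytope come from constraints which are all active at one point of the original polytope. The properties of vectors used in (A) and (B) are unchanged, so admissibility is preserved. Simplicity is preserved too, as long as no vector is split.

\medskip
\noindent\emph{Step 1: general position.} Split the two fixed vectors into nearby pairs $\{\nu_1,\iota\nu_1\}$ and $\{\nu_2,\iota\nu_2\}$, with first coordinates exactly $p$ and $-p'$. We call these two orbits \emph{extreme}. If $n=2$, go to Step 2.

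If $n\ge3$, perturb further so that the vectors $(\tau,\rho)$, one for each orbit, together with $(1,0)$, are pairwise linearly independent. Then multiply each non-extreme orbit $O$ by a general number $r_O$ close to $1$, and put $r_O=1$ for the extreme orbits. We claim that the result is simple.

Suppose that a minimal linear relation involves only forms which are active at $b$. We write it in terms of the forms before rescaling; up to scalars there are only finitely many such relations. Let $\Lambda_O$ be the sum of the two coefficients belonging to the orbit $O$. Evaluating at $b$ gives $\sum_O\Lambda_O/r_O=0$. As the $r_O$ are general, $\Lambda_O=0$ for every non-extreme orbit, and the two extreme orbits have opposite sums $\pm\Lambda$.

Restrict the relation to the plane $H=\{i_+=i_-,\ c=0\}$, on which the two forms of an orbit agree. We find that $\Lambda(\hat\nu_1-\hat\nu_2)|_H$ is a combination of active coordinate forms. The coefficient of $k$ in $\hat\nu_1-\hat\nu_2$ is nonzero. So if $\Lambda\ne0$, then we are in type II, $k=0$ at $b$, and $\nu_1$ or $\iota\nu_1$ is active at $b$. This is impossible, since at such a point both forms are close to $\frac p2(i_++i_-)\ge0$. Hence $\Lambda=0$.

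It follows that the relation is a combination of the differences $\hat\nu-\widehat{\iota\nu}$ and $i_+-i_-$. By pairwise independence, at least three of them occur. For each of these, both members of the pair are active at $b$. So they are also active at $\iota b$, and at the midpoint of $b$ and $\iota b$, which lies in $H$. Each pair is active along a line of $H$, so three of these lines have a common point. This does not happen if one of them belongs to a non-extreme orbit, as $r_O$ is general. The two extreme lines do not meet on $i_+=i_-=0$ either: there they give $k=-1/p$ and $k=1/p'$ in type I, and $k=1/p$ and $k\gg0$ in type II. This proves the claim.

\medskip
\noindent\emph{Step 2: integrality.} Let $K$ be a large power of $2$. For one vector $\nu$ in each orbit, we choose a primitive vector $\nu^K\in\bZ^n$ with $\nu^K/K\to\nu$, lying on the same wall as $\nu$ if there is one. This is possible because, in a lattice of rank at least two, the primitive vectors divided by $K$ become dense as $K\to\infty$. Here we use that walls have dimension $n-1$, and that they contain none of our vectors when $n=2$.

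For the extreme orbits we take the first coordinate to be exactly $Kp$, resp.\ $-Kp'$, and the second to be congruent to $1$ modulo $2pp'$. These vectors are primitive.

Let $\Sigma$ consist of all $\nu^K$ and $\iota\nu^K$. For $K\gg0$ it is admissible and integral, it is simple if $n\ge3$, and $a(\Sigma)=p'/(p+p')$. It is long, since $P$ has diameter $O(1/K)$. The numbers $\kappa_\pm$ are invariant under scaling and vary continuously, so they are as close to $\kappa_\pm(\Sigma_0)$ as we wish.
\end{proof}

\subsection{Truncated pyramids}
Fix a rational $a\in(0,1)$, and write $a=p'/(p+p')$ with positive integers $p,p'$. For $q\in[-p',p]$, put
$$\kappa(q)=p\cdot\frac{\int_{-1/p}^{1/p'}\beta\,(1+q\beta)^{n-1}\,d\beta}{\int_{-1/p}^{1/p'}(1+q\beta)^{n-1}\,d\beta}.$$
This function is continuous. The interval of integration has length $1/(ap)$, so
\begin{equation}\label{e-values}
1+\kappa(-p')=\frac1{(n+1)a},\qquad1+\kappa(0)=\frac1{2a},\qquad1+\kappa(p)=\frac n{(n+1)a}.
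\end{equation}
Below, $e_1,\dots,e_{n-2}$ is the standard basis of $\bR^{n-2}$, and all signs are independent. The vectors involving $e_l$ are absent if $n=2$.

\begin{lem}\label{l-I}
Let $-p'<q<p$ and $L>1$. Put $r=\max\{1+\frac q{p'},1-\frac qp\}-\frac1L$. In type I, the set
$$\Sigma^{\rm I}_{q,L}=\big\{(p,0,0),\ (-p',0,0),\ (q,\pm L,0),\ (q,0,\pm e_l),\ (0,0,\pm e_l/r)\big\}$$
is admissible, and for $q\ne0$ it satisfies the assumptions of Proposition \ref{p-approx}. The numbers $\kappa_\pm$ are continuous in $q$. As $L\to\infty$, they tend to $\pm\kappa(q)$, and their sum tends to $0$ uniformly in $q$.
\end{lem}
\begin{proof}
On $\Pi$ we have $k\ge-1/p$, $k+i_++i_-\le1/p'$ and $|c_l|\le r$. So $\Pi$ is bounded.

Suppose $i_+=i_-=0$. Then $qk>-1$, so the vectors $(q,\pm L,0)$ are not active. The first two vectors are not both active. If $q>0$ and $(-p',0,0)$ is active, or if $q<0$ and $(p,0,0)$ is active, then $1+qk=r+\frac1L>|c_l|$. So in these cases the vectors $(q,0,\pm e_l)$ are not active. This proves (A), and the other conditions are immediate.

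Put $\ell=1+q\beta+\min\{0,q\}|\gamma|$. Then
$$\Delta=\big\{\beta\ge-\tfrac1p,\quad\beta+|\gamma|\le\tfrac1{p'},\quad L|\gamma|\le\ell,\quad|c_l|\le\min\{r,\ell\}\big\}.$$
This polytope is continuous in $q$, and on it $|\gamma|=O(1/L)$ uniformly in $q$. After $\gamma$ is multiplied by $L$, it converges as $L\to\infty$ to
$$\big\{-\tfrac1p\le\beta\le\tfrac1{p'},\quad|\gamma|\le1+q\beta,\quad|c_l|\le1+q\beta\big\}.$$
The slices of this polytope have volume proportional to $(1+q\beta)^{n-1}$.
\end{proof}

\begin{lem}\label{l-II}
Let $0<\eta<q<p$. In type II, the set
$$\Sigma^{\rm II}_{q,\eta}=\big\{(p,0,0),\ (-p',0,0),\ (q-p'-\eta,\pm q,0),\ (q,\pm q,\pm e_l)\big\}$$
satisfies the assumptions of Proposition \ref{p-approx}, and $\kappa_+\to\kappa(q)$ as $\eta\to0$.
\end{lem}
\begin{proof}
Write $I=(i_++i_-)/2$. The forms of the four kinds of vectors are
$$p(I-k),\qquad-p'I,\qquad q(i_\pm-k)-(p'+\eta)I,\qquad q(i_\pm-k)\pm c_l,$$
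where the index of $i_\pm$ is the sign of $\tau$. In particular, $\Pi$ is bounded. The outer vectors are those of the second and third kinds.

Suppose $i_+=0$. The inequality of the third kind with $\tau>0$ gives $(p'+\eta)I\le1$, so $(-p',0,0)$ is not active. If also $i_-=0$, then $k\le1/p<1/q$, so no outer vector is active. If $i_->0$, then each form with $\tau<0$ exceeds the corresponding form with $\tau>0$ by $qi_-$, so it is not active. If moreover $k=0$, then $(p,0,0)$ is not active, and the remaining vectors have $\tau=q\ge\sigma$. This proves (B), and the other conditions are immediate.

As in the proof of Lemma \ref{l-xi}, a point $(\beta,\gamma,c)$ lies in $\Delta$ if and only if its preimage with $i_+i_-k=0$ and $i_\pm,k\ge0$ lies in $\Pi$. This preimage has $I=\max\{\beta,|\gamma|\}$ and $i_\pm-k=\beta\pm\gamma$. Hence, as $\eta\to0$, the polytope $\Delta$ converges to
$$\big\{-\tfrac1p\le\beta\le\tfrac1{p'},\quad(q+p')|\gamma|\le1+q\beta,\quad q|\gamma|+|c_l|\le1+q\beta\big\}.$$
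Its slice at $\beta$ is the dilate by $1+q\beta$ of a fixed polytope of dimension $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-range}]
We may move $d$ slightly, and assume that
$$\tfrac{n+1}na<d<\min\{1,(n+1)a\}\qquad\text{and}\qquad d\ne2a.$$
By \eqref{e-values}, there is a nonzero $q\in(-p',p)$ with $1+\kappa(q)=1/d$. In particular, $\kappa(q)>0$. If $a>\frac12$, then $\frac1{2a}<\frac1d$, so we can take $q>0$.

Let $\Sigma_0$ be $\Sigma^{\rm I}_{q,L}$ with $L\gg0$ if $a\le\frac12$, and $\Sigma^{\rm II}_{q,\eta}$ with $0<\eta\ll1$ if $a>\frac12$. Proposition \ref{p-approx} gives a set $\Sigma$ with $a(\Sigma)=a$ and with $\kappa_+(\Sigma)$ positive and arbitrarily close to $\kappa(q)$. By Proposition \ref{p-fano}, $X_\Sigma$ is a Fano orbifold. By Theorem \ref{t-compute}, $\alpha(X_\Sigma)=a$, and $\delta(X_\Sigma)=(1+\kappa_+(\Sigma))^{-1}$ is less than $1$ and arbitrarily close to $d$. The assertion on the closure follows from this and \eqref{e-known}.
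\end{proof}

\begin{proof}[Proof of Theorem \ref{t-stable}]
If $X$ is K-stable, then $\delta(X)>1$, so $\alpha(X)>\frac1{n+1}$ by \eqref{e-known}. If $\alpha(X)<1$, then it is rational by Theorem \ref{t-known}(3). It remains to construct the examples.

Suppose $a>\frac12$. By \eqref{e-values}, $\kappa(0)<0$. So we can choose $q\in(0,p)$ such that $\kappa(q)$ is negative and arbitrarily close to $\min\{0,\kappa(p)\}$. Put $\Sigma_0=\Sigma^{\rm II}_{q,\eta}$, with $0<\eta\ll1$.

Suppose $\frac1{n+1}<a\le\frac12$. By \eqref{e-values}, there are $q_1,q_2\in(-p',p)$ with $\kappa(q_1)<0<\kappa(q_2)$. For $L\gg0$, Lemma \ref{l-I} shows that $(\kappa_+-\kappa_-)(\Sigma^{\rm I}_{q,L})$ changes sign between $q_1$ and $q_2$. At a zero of this function,
$$\kappa_+=\kappa_-=\tfrac12(\kappa_++\kappa_-)<0,$$
and this number tends to $0$ as $L\to\infty$. After moving $q$ slightly, we may assume that $q\ne0$, while $\kappa_+$ and $\kappa_-$ are still negative and close to $0$. Put $\Sigma_0=\Sigma^{\rm I}_{q,L}$.

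In both cases $\kappa_+(\Sigma_0)<0$, in type I also $\kappa_-(\Sigma_0)<0$, and our choices can be made so that
$$(1+\kappa_+(\Sigma_0))^{-1}<\max\left\{1,\tfrac{n+1}na\right\}+\epsilon.$$
By Proposition \ref{p-approx}, the same strict inequalities hold for an admissible, integral and long set $\Sigma$ with $a(\Sigma)=a$, which is simple if $n\ge3$. By Proposition \ref{p-fano} and Theorem \ref{t-compute}, $X_\Sigma$ is a K-stable Fano orbifold with $\alpha(X_\Sigma)=a$ and the required upper bound on $\delta$. Finally, $\delta(X_\Sigma)>1$ by Theorem \ref{t-known}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-gap}]
For $\alpha$, let $a\to1$ in Theorem \ref{t-stable}. For $\delta$, take $a=\frac12$ and let $\epsilon\to0$, in Theorem \ref{t-range} with $d=1$ and in Theorem \ref{t-stable}.
\end{proof}

\end{document}
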